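\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Rational and Transcendental $F$-volumes}
\author{Claude}
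\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-volume extends the $F$-threshold from one ideal to several. We show that $F$-volumes are rational in every regular ring essentially of finite type over a field. Unlike $F$-thresholds, they can be transcendental in power series rings over finite fields. We also show that on a smooth variety over any perfect field, the mixed test ideals of $n$ ideals jump along rational hyperplanes, except on a closed set that has Hausdorff dimension less than $n-1$ in each bounded box. This holds although a bounded box may carry infinitely many test ideals. The positive results use B\"uchi automata and a rigidity principle for regular functions due to Block Gorman et al.
\end{abstract}

\maketitle

\section{Introduction}

The test ideals $\tau(\fa^t)$ of Hara and Yoshida~\cite{HY} are the counterparts of multiplier ideals in characteristic $p$. For a single ideal in an $F$-finite regular ring their dependence on $t$ is well understood. They jump at a discrete set of rational numbers~\cite{BMS,ST}, and these numbers are the $F$-thresholds of Musta\c{t}\u{a}, Takagi, and Watanabe~\cite{MTW}.

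Much less is known for several ideals. Blickle, Musta\c{t}\u{a}, and Smith~\cite{BMS} asked whether a box of exponents splits into finitely many rational polytopes on which the mixed test ideal is constant, as it does for multiplier ideals. P\'erez~\cite{Perez} showed that it need not. Badilla-C\'espedes, N\'u\~nez-Betancourt, and Rodr\'iguez-Villalobos~\cite{BNR} later introduced the $F$-volume, which measures the resulting regions and equals the $F$-threshold when there is one ideal. We answer two questions that this work leaves open:
\begin{enumerate}
\item What is the shape of the regions over an arbitrary perfect field, and how much of the polyhedral picture survives?
\item Are $F$-volumes in regular rings rational?
\end{enumerate}

\noindent Let $R$ be a regular ring of characteristic $p$, let $\fa=(\fa_1,\dots,\fa_n)$ be a tuple of ideals, and let $q$ range over the powers of $p$. For $a\in\N^n$ put $\fa^a=\fa_1^{a_1}\cdots\fa_n^{a_n}$. If $R$ is $F$-finite and $t\in\R_{\geq0}^n$, the \textbf{mixed test ideal} $\tau(\fa^t)$ is the smallest ideal $J$ such that $\fa^{\lceil qt\rceil}\subseteq J^{[q]}$ for all $q$. If $J$ is an ideal whose radical contains every $\fa_i$, the \textbf{$F$-volume} of $\fa$ with respect to $J$ is
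\[
\Vol^J(\fa)=\lim_{q\to\infty}\frac{\#\{a\in\N^n:\fa^a\not\subseteq J^{[q]}\}}{q^n}.
\]

Over a finite field, a bounded box of exponents carries only finitely many test ideals~\cite{Perez}. This fails over every perfect field that is not algebraic over $\F_p$, already for the two plane curves $xy(x+y)$ and $x+\lambda y$; see Example~\ref{exa:infinite}. Nevertheless, a single finite automaton describes all the regions. We call a set \textbf{recognizable} if a B\"uchi automaton accepts exactly the base $p$ expansions of its points.

\begin{thmA}
Let $R$ be a smooth domain of finite type over a perfect field of characteristic $p$. Let $\fa_1,\dots,\fa_n$ be nonzero ideals, where $n\geq2$, and let $T$ be a positive integer.
\begin{enumerate}
\item The set of $(t,t')\in[0,T]^{2n}$ with $\tau(\fa^t)\subseteq\tau(\fa^{t'})$ is recognizable.
\item There is a closed set $Z\subseteq[0,T]^n$ of Hausdorff dimension less than $n-1$ such that, near each point of $[0,T)^n\setminus Z$, the map $t\mapsto\tau(\fa^t)$ is either constant or takes two values separated by a rational hyperplane. These hyperplanes have only finitely many directions.
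\end{enumerate}
\end{thmA}

\noindent The answer to Question (2) depends on the ring.

\begin{thmB}
In a regular ring essentially of finite type over a field of characteristic $p$, every $F$-volume is rational.
\end{thmB}

\begin{thmC}
Let $p\geq5$, and let $\fm$ be the maximal ideal of $\F_p[[x_1,\dots,x_8]]$. For every set $E$ of positive integers there is a triple $\fa$ of ideals of this ring with
\[
\Vol^{\fm}(\fa)=\frac{5}{6p^2(5p-1)}\Big(1-\sum_{e\in E}\frac{1}{(5p^{e+1})^3}\Big).
\]
For every finite field $k$ with at least five elements, $\Vol^{\fm}$ takes uncountably many values on triples of ideals of $k[[x_1,\dots,x_8]]$.
\end{thmC}

\noindent Thus transcendental $F$-volumes exist in every positive characteristic. The set $E=\{j!:j\geq1\}$ gives an explicit example, by Liouville's theorem. If we allow an $\fm$-primary ideal in place of $\fm$, then three principal ideals in four variables suffice (Theorem~\ref{thm:volumes}).

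\medskip
The closest earlier result is due to P\'erez~\cite{Perez}. For regular rings essentially of finite type over a finite field, he proved that the constancy regions are $p$-fractals in the sense of Monsky and Teixeira~\cite{MT}. For such rings this is essentially Theorem A(1). Carvajal-Rojas and St\"abler~\cite{CS} extend his results to test modules and transport them along regular maps, such as separable field extensions. These arguments go through the finiteness of the set of test ideals, which is false in our setting. Hern\'andez and Teixeira~\cite{HT} describe the regions in detail for linear forms in two variables. Ajit~\cite{Ajit} recently found irrational $F$-jumping numbers, but by~\cite{ST} these can occur only in singular rings.

\medskip
Our starting point is the theorem of Block Gorman, Hieronymi, Kaplan, Meng, Walsberg, Wang, Xiong, and Yang~\cite{CRF} that a continuous function of one variable with recognizable graph is locally affine off a nowhere dense null set. Their idea is that a Lipschitz graph generated by an automaton is flat once the run has entered a sink. The walls between test ideals are Lipschitz graphs by monotonicity, so the idea applies as soon as we have an automaton. In Section~\ref{s:lip} we carry it out in any dimension, with the mean gradient in the role that arc length plays in~\cite{CRF}.

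To build the automaton we combine the degree bounds of~\cite{BMS} with the method used by Derksen~\cite{Derksen} and by Adamczewski and Bell~\cite{AB} for zero sets in characteristic $p$. For Theorem C we make membership in Frobenius powers compare the digits of an exponent with those of an arbitrary $p$-adic integer. No finite automaton can do this in general.

\section{Preliminaries}

Throughout, $p$ is a prime, and $q,q'$ are powers of $p$, possibly equal to $1$. Inequalities, floors, and ceilings of vectors are taken coordinatewise. We write $\one=(1,\dots,1)$, and $|a|$ for the sum of the coordinates of $a\in\N^n$.

\subsection{Recognizable sets}
An infinite word over $\{0,\dots,p-1\}^n$, read in base $p$, has a \textbf{value} in $[0,1]^n$. A set $X\subseteq[0,1]^n$ is recognizable if the words with value in $X$ form the language of a B\"uchi automaton. A bounded set $X\subseteq\R^n$ is recognizable if $(X-a)\cap[0,1]^n$ is recognizable for every $a\in\Z^n$. All our recognizable sets are bounded.

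\begin{fact}[{\cite{BRW}; see also~\cite[Section 2]{CRF}}]\label{fact:closure}
Bounded sets defined by finitely many rational linear inequalities are recognizable. So is the set of values of any language accepted by a B\"uchi automaton. Recognizable sets are closed under finite unions, differences, products, and images under rational affine maps. Every nonempty recognizable set contains a rational point.
\end{fact}

\noindent Consequently, a set defined from recognizable sets by a first-order formula, with all variables confined to rational boxes, is recognizable.

The \textbf{kernel} of $X$ is the family of sets $(qX-a)\cap[0,1]^n$, for all $q$ and all $a\in\Z^n$. The kernel of a recognizable set is finite. Indeed, within each unit cube, the rescaled part of $X$ in a $p$-adic subcube depends only on the set of states that the automaton can reach by reading the address of that subcube.

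\subsection{Sinks}
A \textbf{sink} of a finite directed graph is a strongly connected component with no outgoing edge. Some sink can be reached from every vertex. We use the following maximum principle.

\begin{fact}\label{fact:max}
Let $m$ be a real function on the states of a complete deterministic finite automaton. Suppose that its value at each state is the average, over all letters, of its values at the successors. Then $m$ is constant on each sink. If $m$ vanishes on all sinks, then $m=0$.
\end{fact}

\noindent Both claims follow because a maximum or minimum on a set closed under transitions passes to every successor.

\subsection{Frobenius roots}
Let $K$ be a perfect field of characteristic $p$. Every $g\in K[x]=K[x_1,\dots,x_N]$ has a unique expansion
\[
g=\sum_{\mu\in\{0,\dots,p-1\}^N}\Phi_\mu(g)^p\,x^\mu .
\]
The maps $\Phi_\mu$ are additive, and they satisfy $\Phi_\mu(u^pg)=u\Phi_\mu(g)$ and $\deg\Phi_\mu(g)\leq(\deg g)/p$.

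\begin{fact}[{\cite[Section 2]{BMS}}]\label{fact:roots}
Let $\fb$ be an ideal of $K[x]$. Then $g\in\fb^{[p^e]}$ if and only if $\Phi_{\mu_e}\cdots\Phi_{\mu_1}(g)\in\fb$ for all $\mu_1,\dots,\mu_e$.
\end{fact}

\noindent We also use that the Frobenius of a regular ring is faithfully flat, and that test ideals commute with localization. If the ideals $\fa_i=(f_i)$ are principal, then $\tau(\fa^{a/q})$ is the smallest ideal $J$ with $f^a\in J^{[q]}$. See~\cite{BMS,Perez}.

\begin{exa}\label{exa:infinite}
Let $\lambda\in K$ be transcendental over $\F_p$. Put $\fa_1=(xy(x+y))$ and $\fa_2=(x+\lambda y)$ in $K[x,y]$. We have
\[
(xy(x+y))^{q-1}(x+\lambda y)\equiv (xy)^{q-1}(x^q+\lambda y^q)\pmod{x^qy^q}.
\]
Hence for $t=(1-1/q,1/q)$, Fact~\ref{fact:roots} gives
\[
\tau(\fa^t)+(xy)=(x+\lambda^{1/q}y,\ xy).
\]
These ideals are pairwise distinct, so $[0,1]^2$ carries infinitely many test ideals.
\end{exa}

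\noindent The next lemma is standard~\cite{BMS,Perez}. We include its short proof.

\begin{lem}\label{lem:right}
Let $R$ be an $F$-finite regular domain, and let the $\fa_i$ be nonzero. For each $t$ we have $\tau(\fa^{t+\varepsilon\one})=\tau(\fa^t)$ for all small $\varepsilon>0$.
\end{lem}
\begin{proof}
As $\varepsilon$ decreases to $0$, the ideals $\tau(\fa^{t+\varepsilon\one})$ increase and stabilize at some $I\subseteq\tau(\fa^t)$. Let $g\in\fa^{\lceil qt\rceil}$ and $0\neq u\in\fa^{\one}$. For large $q'$ we have $ug^{q'}\in\fa^{\lceil qq't\rceil+\one}\subseteq I^{[qq']}$. By flatness, $u\in(I^{[q]}:g)^{[q']}$. Krull's intersection theorem forces $g\in I^{[q]}$. Thus $\tau(\fa^t)\subseteq I$.
\end{proof}

\section{Tools from algebra}

\subsection{Charts}
Let $k$ be any field of characteristic $p$, and let $S=k[x_1,\dots,x_N]$. A \textbf{chart} is a ring
\[
R=W^{-1}S/(h_1,\dots,h_c),
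\]
where $W\subseteq S$ is multiplicative and $h_1,\dots,h_c\in S$ form part of a regular system of parameters of $S_P$ for every prime $P$ that contains them and misses $W$. We put $h=h_1\cdots h_c$. For an ideal $J$ of $R$ we write $\tilde J$ for its preimage in $S$.

The spectrum of a regular ring essentially of finite type over $k$ has a finite open cover by charts. For a smooth algebra of finite type we may take $W=\{1\}$ in each chart, by using standard smooth presentations. The following is a variant of Fedder's computation~\cite{Fedder}.

\begin{lem}\label{lem:chart}
Let $R$ be a chart, let $J$ be an ideal of $R$, and let $g\in S$. The image of $g$ lies in $J^{[q]}$ if and only if $h^{q-1}g\in\tilde J^{[q]}$.
\end{lem}
\begin{proof}
Elements of $W$ are nonzerodivisors on $S/\tilde J$, and by flatness also on $S/\tilde J^{[q]}$. So both conditions can be tested after completing at the primes $P$ that contain the $h_i$ and miss $W$. By Cohen's theorem, $\widehat{S_P}=A[[h_1,\dots,h_c]]$ for a subring $A$ that maps isomorphically onto $\widehat{R_P}$. Let $J_A\subseteq A$ correspond to $J\widehat{R_P}$. In $\widehat{S_P}$, the ideal $\tilde J^{[q]}$ becomes $(J_A^{[q]},h_1^q,\dots,h_c^q)$. Its colon by $h^{q-1}$ is $(J_A^{[q]},h_1,\dots,h_c)$, as required.
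\end{proof}

\subsection{Orbits of semilinear maps}
Let $K$ be perfect. An additive map $C$ on a $K$-vector space is \textbf{$p^{-1}$-linear} if $C(\lambda^pv)=\lambda C(v)$. Given such maps $C_\sigma$ indexed by a finite alphabet, and a word $w=\sigma_1\dots\sigma_e$, put $C_w=C_{\sigma_e}\circ\dots\circ C_{\sigma_1}$.

The orbit of a vector may be infinite. However, a finite automaton can tell when it meets a given subspace. This is a form of the method of~\cite{Derksen,AB}.

\begin{lem}\label{lem:orbit}
Let $C_\sigma$ be finitely many $p^{-1}$-linear maps on a finite-dimensional $K$-space $V$. Let $v\in V$, and let $V'$ be a subspace. Then $\{w:C_wv\in V'\}$ is a regular language.
\end{lem}
\begin{proof}
We may assume that $V=K^l$ and that $V'$ is the kernel of a row vector $\eta$. Write $M^{[q]}$ for the entrywise $q$-th power of a matrix or vector. There are matrices $M_\sigma$ with $(C_\sigma u)^{[p]}=M_\sigma u$ for all $u$. For $w=\sigma_1\dots\sigma_e$ and $q=p^e$, induction gives
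\[
(\eta\, C_wv)^q=\eta^{[q]}M_wv,\qquad\text{where } M_w=M_{\sigma_e}^{[p^{e-1}]}\cdots M_{\sigma_2}^{[p]}M_{\sigma_1}.
\]
Choose a homomorphism $S_0=\F_p[y_1,\dots,y_N]\to K$ whose image contains the entries of $\eta$, $v$, and all $M_\sigma$. Let $\fp$ be its kernel, and lift the entries to $S_0$. Then $C_wv\in V'$ if and only if $\eta^{[q]}M_wv\in\fp$.

The residue field of $\fp$ is a chart. We apply Lemma~\ref{lem:chart} to its zero ideal. Replacing each $M_\sigma$ by $h^{p-1}M_\sigma$ multiplies $M_w$ by $h^{q-1}$, so after this replacement the condition reads $\eta^{[q]}M_wv\in\fp^{[q]}$.

Let the maps $\Phi_\mu$ of $S_0$ act entrywise on $S_0^l$. Define
\[
X_\emptyset=\{v\},\qquad X_{w\sigma}=\{\Phi_\mu(M_\sigma u):u\in X_w,\ \mu\in\{0,\dots,p-1\}^N\}.
\]
The polynomials $\Phi_{\mu_e}\cdots\Phi_{\mu_1}(\eta^{[q]}M_wv)$ are exactly the $\eta u$ with $u\in X_w$. By Fact~\ref{fact:roots}, our condition holds if and only if $\eta X_w\subseteq\fp$.

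Let $D$ bound the degrees of the entries of $v$ and of all $M_\sigma$. Since $2D/p\leq D$, every $X_w$ consists of vectors of degree at most $D$. There are only finitely many such vectors over $\F_p$. So the sets $X_w$ are the states of a finite automaton that accepts the language.
\end{proof}

\section{Lipschitz graphs}\label{s:lip}

\subsection{Functions of several variables}
For $l=1$ the following theorem is essentially the main result of~\cite{CRF}.

\begin{thm}\label{thm:lip}
Let $l\geq1$, and let $\varphi:[0,1]^l\to\R$ be a Lipschitz function with recognizable graph. There is a closed set $Z$ with $\dim_HZ<l$ such that near each point outside $Z$, the function $\varphi$ is affine with rational coefficients. Only finitely many gradients occur.
\end{thm}
\begin{proof}
A word $w$ of length $e$ over $\{0,\dots,p-1\}^l$ is the address of a cube $I_w=(a+[0,1]^l)/q$, where $q=p^e$ and $a\in\N^l$. Put
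\[
\varphi_w(x)=q\,\varphi\Big(\frac{a+x}{q}\Big)-\Big\lfloor q\,\varphi\Big(\frac aq\Big)\Big\rfloor\qquad(x\in[0,1]^l).
\]
As $\varphi$ is Lipschitz, these functions are uniformly bounded. The graph of each is therefore assembled from a bounded number of members of the kernel of the graph of $\varphi$. Hence there are finitely many $\varphi_w$. Since $(\varphi_w)_\sigma=\varphi_{w\sigma}$, they are the states of a complete deterministic automaton.

By Rademacher's theorem we may define the mean gradient $m(\psi)=\int_{[0,1]^l}\nabla\psi$ of a state $\psi$. Then $m(\psi_w)$ is the average of $\nabla\psi$ over $I_w$. In particular,
\[
m(\psi)=p^{-l}\sum_\sigma m(\psi_\sigma).
\]
By Fact~\ref{fact:max}, applied to each coordinate, $m$ is constant on every sink. If $\psi$ lies in a sink, then $\nabla\psi$ has the same average over all the cubes $I_w$. By Lebesgue's differentiation theorem it is constant almost everywhere, and so $\psi$ is affine.

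Call $w$ \textbf{good} if $\varphi_w$ lies in a sink. For good $w$, the restriction of $\varphi$ to $I_w$ is affine, and its gradient depends only on the sink. Its coefficients are rational, because $\varphi$ takes rational values at rational points by Fact~\ref{fact:closure}.

Let $Z$ be the complement in $[0,1]^l$ of the union of the interiors of the good cubes. A point of $Z$ either lies on one of countably many coordinate hyperplanes with $p$-adic rational offset, or has an expansion with no good prefix. There is $L$ such that from every state some word of length $L$ leads to a sink. Hence at most $(p^{lL}-1)^j$ words of length $jL$ are not good. It follows that
\[
\dim_HZ\leq\max\Big\{l-1,\ \frac{\log(p^{lL}-1)}{L\log p}\Big\}<l.\qedhere
\]
\end{proof}

\subsection{Lower sets}
A set $B\subseteq[0,T]^n$ is a \textbf{lower set} if $0\leq t\leq t'\in B$ implies $t\in B$. For a nonempty lower set and $u\in\R^{n-1}$, put
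\[
\varphi_B(u)=\sup_{b\in B}\ \min\{b_1-u_1,\dots,b_{n-1}-u_{n-1},b_n\}.
\]
This function is $1$-Lipschitz for the maximum norm. For $t\in[0,T]^n$ write $u(t)=(t_1-t_n,\dots,t_{n-1}-t_n)$. Then $t\in B$ if $t_n<\varphi_B(u(t))$, and $t\notin B$ if $t_n>\varphi_B(u(t))$. We call the set of $t\in[0,T]^n$ with $t_n=\varphi_B(u(t))$ the \textbf{wall} of $B$. In particular, the boundary of a lower set is Lebesgue null.

\begin{prop}\label{prop:walls}
Let $n\geq2$, and let $Y$ be the union of the walls of finitely many nonempty recognizable lower sets in $[0,T]^n$. There is a closed set $Z\subseteq Y$ with $\dim_HZ<n-1$ such that, near each point of $Y\setminus Z$, the set $Y$ agrees with the intersection of $[0,T]^n$ and a rational hyperplane transverse to $\one$. These hyperplanes have finitely many directions.
\end{prop}
\begin{proof}
Let $\varphi_1,\dots,\varphi_s$ be the associated functions, restricted to $[-T-1,T+1]^{n-1}$. By Fact~\ref{fact:closure}, the Lipschitz functions $\varphi_i$ and $|\varphi_i-\varphi_j|$ have recognizable graphs. Apply Theorem~\ref{thm:lip} to each of them on each unit cube. Let $Z'$ be the union of the exceptional sets and the faces of these cubes, and put $Z=\{t\in Y:u(t)\in Z'\}$. Then $Z$ is closed and is covered by finitely many Lipschitz images of $Z'$. So $\dim_HZ<n-1$.

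Let $t\in Y\setminus Z$. Each $\varphi_i$ is affine near $u(t)$, with rational coefficients and with gradient in a fixed finite set. If $\varphi_i(u(t))=\varphi_j(u(t))$, then near $u(t)$ the function $|\varphi_i-\varphi_j|$ is affine and nonnegative, and has an interior zero. It therefore vanishes there. Thus all walls through $t$ coincide near $t$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

\subsection{An automaton for a chart}
In this subsection $R$ is a chart over an arbitrary field $k$ of characteristic $p$, and $K$ is the perfect closure of $k$. Choose a finite list of generators in $S$ for each $\fa_i$, and concatenate these lists to get $f=(f_1,\dots,f_m)$. Let $\pi:\R^m\to\R^n$ add up the coordinates belonging to each list. Then $\fa^a$ is generated by the $f^b$ with $\pi(b)=a$, and it contains every $f^b$ with $\pi(b)\geq a$.

For $d\in\{0,\dots,p-1\}^m$ and $\mu\in\{0,\dots,p-1\}^N$, define a $p^{-1}$-linear map on $K[x]$ by
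\[
C_{(d,\mu)}(g)=\Phi_\mu(h^{p-1}f^dg).
\]
Let $D\geq0$ bound the degrees of all $h^{p-1}f^d$. These maps preserve the space $V_0$ of polynomials of degree at most $D$.

A \textbf{path} is a pair $\xi=(b_0,w)$, where $b_0\in\{0,\dots,T\}^m$ and $w=(d_1,\mu_1)\dots(d_e,\mu_e)$. Its polynomial and its exponent are
\[
G(\xi)=f^{b_0}C_w(1),\qquad\beta(\xi)=b_0+\sum_{j=1}^e d_j\,p^{j-1-e}.
\]
All $G(\xi)$ lie in a fixed finite-dimensional space $V\subseteq K[x]$. For $t\in[0,T]^n$, let $U(t)$ be the $K$-span of the $G(\xi)$ with $\pi(\beta(\xi))\geq t$. This space decreases as $t$ increases.

\begin{lem}\label{lem:U}
Let $J$ be an ideal of $R$ and let $t\in[0,T]^n$. Then $\fa^{\lceil qt\rceil}\subseteq J^{[q]}$ for all $q$ if and only if $U(t)\subseteq\tilde JK[x]$. If $k$ is perfect, then $\tau(\fa^t)=U(t)R$.
\end{lem}
\begin{proof}
Let $q=p^e$. The inclusion $\fa^{\lceil qt\rceil}\subseteq J^{[q]}$ holds if and only if $f^b\in J^{[q]}$ for all $b\in\N^m$ with $\pi(b)\geq qt$ and $b/q\in[0,T+1)^m$. By Lemma~\ref{lem:chart} and faithful flatness of $k\subseteq K$, the condition $f^b\in J^{[q]}$ is equivalent to $h^{q-1}f^b\in(\tilde JK[x])^{[q]}$.

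Write $b=qb_0+\sum_{j=1}^ed_jp^{j-1}$ with digits $d_j$. Then
\[
h^{q-1}f^b=(f^{b_0})^q\prod_{j=1}^e(h^{p-1}f^{d_j})^{p^{j-1}}.
\]
So the polynomials $\Phi_{\mu_e}\cdots\Phi_{\mu_1}(h^{q-1}f^b)$ are exactly the $G(\xi)$ for the paths $\xi$ of length $e$ and exponent $b/q$. The first claim follows from Fact~\ref{fact:roots}. The second follows from the first and the definition of $\tau(\fa^t)$.
\end{proof}

\noindent There may be infinitely many spaces $U(t)$, so we keep track of dimensions only.

\begin{prop}\label{prop:rank}
Let $\lambda_i$ and $\lambda'_j$ be finitely many linear maps from $V$ to a $K$-space $V'$, and let $r\geq1$. The set of $(t,t')\in[0,T]^{2n}$ with
\[
\dim\Big(\sum_i\lambda_iU(t)+\sum_j\lambda_j'U(t')\Big)\geq r
\]
is recognizable.
\end{prop}
\begin{proof}
The space in question is spanned by the vectors $\lambda_iG(\xi)$ with $\pi(\beta(\xi))\geq t$, together with the vectors $\lambda_j'G(\xi)$ with $\pi(\beta(\xi))\geq t'$. We must recognize when $r$ of these are independent. There are finitely many ways to choose the linear map and the integer part $b_0$ for each of the $r$ vectors, and we fix one. The vectors then have the form $\ell_i(C_{w_i}(1))$ for fixed linear maps $\ell_1,\dots,\ell_r:V_0\to V'$.

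Add a letter $*$ with digit $0$ and operator $C_*=\Phi_0$, and allow it only in an initial block of a word. Since $\Phi_0(1)=1$, such a block changes neither the polynomial nor the exponent of a path. So we may assume that $w_1,\dots,w_r$ have equal length, and regard them as one word over a product alphabet.

The maps $C_{\sigma_1}\otimes\dots\otimes C_{\sigma_r}$ are $p^{-1}$-linear on $V_0^{\otimes r}$. Our vectors are dependent exactly when $C_{w_1}(1)\otimes\dots\otimes C_{w_r}(1)$ lies in the kernel of the linear map
\[
g_1\otimes\dots\otimes g_r\longmapsto\ell_1(g_1)\wedge\dots\wedge\ell_r(g_r).
\]
By Lemma~\ref{lem:orbit}, the words giving independent vectors form a regular language. Keep only the digits of each such word, reverse it, and append infinitely many zeros. The resulting language is accepted by a B\"uchi automaton. Its values are the fractional parts of the tuples $(\beta(\xi_1),\dots,\beta(\xi_r))$ that give independent vectors.

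It remains to add the integer parts, impose the inequalities involving $t$ and $t'$, and project. These operations preserve recognizability by Fact~\ref{fact:closure}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A]
Cover the spectrum of $R$ by finitely many charts $S/I$, where $I=(h_1,\dots,h_c)$. Here $K=k$. Inclusions between test ideals can be checked chart by chart.

For (1), fix a chart. By Hermann's bound~\cite{Hermann}, the degrees needed to express a polynomial as a member of an ideal are bounded in terms of the number of variables, the number of generators, and the degrees of the polynomials involved. So there is $D'$ such that for every subspace $U\subseteq V$,
\[
V\cap(US+I)\subseteq I+\sum_{|\nu|\leq D'}x^\nu U.
\]
By Lemma~\ref{lem:U}, the inclusion $\tau(\fa^t)\subseteq\tau(\fa^{t'})$ holds on the chart if and only if
\[
\sum_{|\nu|\leq D'}x^\nu U(t')\qquad\text{and}\qquad U(t)+\sum_{|\nu|\leq D'}x^\nu U(t')
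\]
have images of equal dimension in $S/I$. These dimensions are bounded, so the condition is recognizable by Proposition~\ref{prop:rank}.

For (2), consider the nonempty sets $\{t:\dim U(t)\geq r\}$, for all charts and all $r\geq1$. These are finitely many lower sets, and they are recognizable by Proposition~\ref{prop:rank}. Let $Y$ and $Z$ be given by Proposition~\ref{prop:walls}.

Outside $Y$, each function $\dim U(t)$ is locally constant. If $t$ and $t'$ are close, then $U(t)$ and $U(t')$ are both contained in $U(\min(t,t'))$, and $\min(t,t')$ is close to both. So $U(t)$, and hence $\tau(\fa^t)$, is locally constant outside $Y$.

Near a point of $Y\setminus Z$ lying in $[0,T)^n$, the set $Y$ is a rational hyperplane transverse to $\one$. In a small convex neighbourhood the test ideal is constant on each open side. By Lemma~\ref{lem:right}, its value on the hyperplane is its value on the side into which $\one$ points.
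\end{proof}

\section{Rationality}

We now deduce Theorem B. The following lemma is a special case of the known fact that $\omega$-regular languages have rational probability; see for instance~\cite{CY}.

\begin{lem}\label{lem:measure}
A recognizable lower set has rational Lebesgue measure.
\end{lem}
\begin{proof}
The members $X$ of its kernel are the states of a finite automaton, with transitions $X_\sigma=(pX-\sigma)\cap[0,1]^n$ for $\sigma\in\{0,\dots,p-1\}^n$. Their measures satisfy
\[
m(X)=p^{-n}\sum_\sigma m(X_\sigma),\qquad m(\emptyset)=0,\qquad m([0,1]^n)=1.
\]
The boundary of each $X$ is closed and null, so some $p$-adic subcube is contained in $X$ or is disjoint from it. Hence the only possible sinks are $\{\emptyset\}$ and $\{[0,1]^n\}$. By Fact~\ref{fact:max}, the linear system above has a unique solution. Its coefficients are rational, so the solution is rational. The measure of the lower set is a finite sum of the numbers $m(X)$.
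\end{proof}

\begin{proof}[Proof of Theorem B]
Let $J$ be an ideal whose radical contains every $\fa_i$. Put
\[
N_q=\{a\in\N^n:\fa^a\not\subseteq J^{[q]}\},\qquad
\Omega=\{t\in\R^n_{\geq0}:\lceil qt\rceil\in N_q\text{ for some }q\}.
\]
Choose generators $f_1,\dots,f_m\in R$ and the map $\pi$ as in Section~\ref{s:A}. If $f_j^L\in J$ for all $j$, then $\fa_i^{mLq}\subseteq J^{[q]}$. So $\Omega$ is a lower set in $[0,T]^n$ for $T=mL$.

By Lemma~\ref{lem:U}, $\Omega$ is the union, over a finite cover by charts, of the sets of $t$ for which $U(t)$ has nonzero image in $K[x]/\tilde JK[x]$. By Proposition~\ref{prop:rank} it is recognizable, and by Lemma~\ref{lem:measure} its measure is rational.

We check that this measure is $\Vol^J(\fa)$; compare~\cite{BNR}. Clearly $N_q\subseteq q\Omega$. Conversely, let $t\in\Omega$. Since Frobenius is faithfully flat, $\lceil qq't\rceil\in N_{qq'}$ for all large $q'$. For such a $q'$, choose $b$ with $\pi(b)\geq qq't$ and $f^b\notin J^{[qq']}$. Then $f^{\lfloor b/q'\rfloor}\notin J^{[q]}$, and $\pi(\lfloor b/q'\rfloor)\geq qt-m\one$.

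Thus every $a\in\N^n$ with $a+m\one\in q\Omega$ lies in $N_q$. It follows that
\[
\#N_q=\#(\N^n\cap q\Omega)+O(q^{n-1}).
\]
As $\Omega$ is bounded and has null boundary, $q^{-n}\#N_q$ tends to its measure.
\end{proof}

\section{Power series}

In this section we prove Theorem C. We use the series $(1+s)^w$ for $w\in\Z_p$, a classical source of non-automatic power series~\cite{MvdP}. All we need is that for $v\in\Z_p$,
\begin{equation}\label{eq:binomial}
(1+s)^v\equiv1\pmod{s^q}\quad\text{if and only if}\quad v\equiv0\pmod q.
\end{equation}

\subsection{The construction}
Let $k$ be a finite field of characteristic $p$ with $\#k\geq5$, and let $\zeta$ generate $k^\times$. Then $1,\zeta,\zeta^2,\zeta^3$ are distinct. Fix $w\in\Z_p$. In $k[[s,x,y]]$ put
\[
\alpha_1=\zeta,\qquad\alpha_2=\zeta^2(1+s),\qquad\alpha_3=\zeta^3(1+s)^{-w},\qquad L_i=x-\alpha_iy,
\]
and
\[
f_1=xyL_1,\qquad f_2=xyL_2,\qquad f_3=L_3.
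\]
Let $\fn=(s,x,y)$, and set
\[
J=(s,x-y,xy)=(s,x-y,y^2),\qquad g_0=(x-y)^{p-1}y^{p-2},\qquad g=s^{p-1}g_0.
\]
The quotient by $J^{[q]}$ is free over $k[s]/(s^q)$, with \textbf{standard basis} $x^iy^j$ for $i<q$ and $j<2q$. In the coordinates $s$, $x-y$, $y$, a monomial computation gives
\begin{equation}\label{eq:link}
(\fn^{[pq]}:g^q)=J^{[q]}.
\end{equation}

Let $w_e\in\{0,\dots,p^e-1\}$ be the residue of $w$ modulo $p^e$. Define
\[
c(e)=(p^e-1-w_e,\ w_e,\ 1),\qquad
E_w=\{e\geq0: \#k-1\text{ divides }w_e+p^e+2\}.
\]
Note that $0\notin E_w$.

\begin{lem}\label{lem:digits}
Let $q'=p^e$, and let $c=(c_1,c_2,1)\in\N^3$ satisfy $|c|=q'$. Put $\delta=1-\alpha^c$. Then
\begin{equation}\label{eq:delta}
L^c\equiv\delta y^{q'}\pmod{(x^{q'}-y^{q'},\ xy)}.
\end{equation}
Moreover, $\delta\in(s^{q'})$ if and only if $e\in E_w$ and $c=c(e)$.
\end{lem}
\begin{proof}
Modulo $xy$ we have $L^c=x^{q'}-\alpha^cy^{q'}$, which gives~\eqref{eq:delta}. Next, $\alpha^c=\zeta^{q'+c_2+2}(1+s)^{c_2-w}$. This is $1$ modulo $s^{q'}$ exactly when both factors are. Now apply~\eqref{eq:binomial}.
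\end{proof}

\noindent The next proposition shows that, in a thin wedge of exponents, this is the only reason for membership in $J^{[q]}$. Its first step counts the zeros and poles of a logarithmic derivative, in the manner of Monsky's use of Mason's theorem~\cite{Monsky}.

\begin{prop}\label{prop:wedge}
Let $a\in\N^3$. Put $A=q-a_1-a_2$ and $d=|a|-q=a_3-A$, and suppose that
\[
0\leq(5p-1)d<A.
\]
The following are equivalent:
\begin{enumerate}
\item $f^a\in J^{[q]}$;
\item $g^df^a\in J^{[q]}$;
\item there is $e\in E_w$ with $p^e\leq q$ and $a/q\geq c(e)/p^e$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose (3) holds, and let $q'=p^e$. By Lemma~\ref{lem:digits}, $f^{c(e)}=(xy)^{q'-1}L^{c(e)}$ lies in $J^{[q']}$. Raising to the power $q/q'$ gives (1). Clearly (1) implies (2). Now assume (2).

\medskip
\emph{Step 1. There are a factorization $q=rq'$ and a vector $c=(c_1,c_2,1)\in\N^3$ with $|c|=q'$ and $a\geq rc$.}

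Since $(p-1)d<A\leq q$, all coordinates of $g_0^df^a$ in the standard basis are divisible by $s$. Let $F\in k[x,y]$ be the reduction of $L^a$ modulo $s$. It is a form of degree $q+d$. Put
\[
B=A-(p-2)d,\qquad D=(2p-1)d.
\]
Our hypothesis gives $0\leq D<B/2$. In $k[x,y]$ we have
\[
(x-y)^{(p-1)d}x^{q-A}y^{q-B}F\in\big((x-y)^q,\ x^qy^q\big).
\]
Since $x-y$ and $xy$ are coprime, we may cancel and obtain
\[
F=(x-y)^{q-(p-1)d}\,U+x^Ay^BW,
\]
where $U$ is a form of degree $pd$. Neither $x$ nor $y$ divides $F$, so neither divides $U$. Put
\[
\psi=\frac{(x-y)^{(p-1)d}}{U},\qquad\varphi=\frac{\psi F}{(x-y)^q}.
\]
Then $\varphi$ is a rational function on the projective line over $\bar k$, and $\varphi-1$ vanishes to order at least $B$ at both $x=0$ and $y=0$. The quotient of forms $\psi$ satisfies
\begin{equation}\label{eq:psi}
\sum_P|\ord_P\psi|\leq D.
\end{equation}

Let $r$ be the largest power of $p$ such that $r\leq q$ and $\varphi$ is an $r$-th power. Write $\varphi=\varphi_*^r$ and $q'=q/r$. For $i=1,2,3$, let $P_i$ be the point $x=\zeta^iy$. At any other point $P$, the order $\ord_P\varphi$ is $\ord_P\psi$ or $\ord_P\psi-q$. So $r$ divides $\ord_P\psi$ at all these points.

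We claim that $B\leq r$. This is clear if $r=q$. Otherwise $\varphi_*$ is not a $p$-th power, and its logarithmic differential $\omega$ is nonzero. The poles of $\omega$ are simple, and occur only where the order of $\varphi_*$ is prime to $p$. Since $p$ divides $q'$, a pole $P$ other than $P_1,P_2,P_3$ must have $\ord_P\psi\neq0$. By~\eqref{eq:psi}, $\omega$ has at most $3+D/r$ poles.

Put $\nu=\lceil B/r\rceil$. As $(\varphi_*-1)^r=\varphi-1$, the form $\omega$ vanishes to order at least $\nu-1$ at both $x=0$ and $y=0$. Its divisor has degree $-2$, so
\[
2\nu\leq3+D/r<3+\nu/2.
\]
Thus $\nu=1$, which proves the claim.

It follows that $D<r$. By~\eqref{eq:psi}, $\psi$ has no zero or pole outside $P_1,P_2,P_3$. Its numerator does not vanish at these points, so $-r<\ord_{P_i}\psi\leq0$. Let $c_i=\ord_{P_i}\varphi_*$. From $rc_i=a_i+\ord_{P_i}\psi$ we get $c_i=\lfloor a_i/r\rfloor$.

The only other zero or pole of $\varphi_*$ is a pole of order $q'$ at $x=y$. Hence $|c|=q'$. Since $a_1+a_2<q$, we have $c_3\geq1$. Finally $a_3=B+(p-1)d\leq B+D<2r$, so $c_3=1$.

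\medskip
\emph{Step 2. For this $c$, the series $\delta=1-\alpha^c$ lies in $(s^{q'})$.}

From $a\geq rc$ we get $A\leq r$, so $(xy)^{q-A+r}\in J^{[q]}$. Raise~\eqref{eq:delta} to the power $r$ and multiply by $g^d(xy)^{q-A}L^{a-rc}$. This gives
\[
g^df^a\equiv\delta^r\,s^{(p-1)d}\cdot x^{q-A}y^{2q-A}\,g_0^dL^{a-rc}\pmod{J^{[q]}}.
\]
The factor $g_0^dL^{a-rc}$ is a form in $x,y$ of degree $(2p-2)d<A$, and it is nonzero modulo $s$. After multiplication by $x^{q-A}y^{2q-A}$, all its monomials belong to the standard basis, and one of them has a unit coefficient. So (2) forces
\[
r\ord_s\delta+(p-1)d\geq rq'.
\]
As $(p-1)d<A\leq r$, we conclude that $\ord_s\delta\geq q'$. Now (3) follows from Lemma~\ref{lem:digits}.
\end{proof}

\subsection{The volume}
We cut the exponents down to the wedge by adjoining variables. Put
\[
v(w)=\frac{5p}{6(5p-1)}\Big(1-\sum_{e\in E_w}\frac{1}{(5p^{e+1})^3}\Big).
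\]

\begin{thm}\label{thm:volumes}
\leavevmode
\begin{enumerate}
\item In $k[[s,x,y,z]]$, the principal ideals generated by $z^{5p}f_1$, $z^{5p}f_2$, and $z^{5p-1}f_3$ have $F$-volume $v(w)$ with respect to $J+(z^{5p})$.
\item In $k[[s,x,y,z_1,\dots,z_5]]$, let $\fz=(z_1,\dots,z_5)$. The ideals
\[
\fa_1=gf_1\,\fz^{5p},\qquad\fa_2=gf_2\,\fz^{5p},\qquad\fa_3=gf_3\,\fz^{5p-1}
\]
have $F$-volume $v(w)/p^3$ with respect to the maximal ideal $\fm$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the simplex
\[
\Delta=\{t\in\R^3_{\geq0}:5p(t_1+t_2)+(5p-1)t_3<5p\},
\]
whose volume is $5p/(6(5p-1))$. In the notation of Proposition~\ref{prop:wedge}, a point $a\in\N^3$ lies in $q\Delta$ exactly when $(5p-1)d<A$.

Let $\Delta_e=\{t\in\Delta:t\geq c(e)/p^e\}$. The linear form defining $\Delta$ has value $5p-p^{-e}$ at $c(e)/p^e$. So $\Delta_e$ is a translate of $(5p^{e+1})^{-1}\Delta$. Its points satisfy
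\[
t_1+t_2+t_3\geq1\qquad\text{and}\qquad p^{-e}\leq t_3<2p^{-e}.
\]
Hence the $\Delta_e$ are pairwise disjoint and accumulate only on the plane $t_3=0$. The set
\[
\Omega=\Delta\setminus\bigcup_{e\in E_w}\Delta_e
\]
therefore has null boundary and volume $v(w)$. Note also that $q\Delta_e$ contains no integer point when $p^e>q$.

For (1), we must count the integer points $a\in q\Delta$ with $f^a\notin J^{[q]}$. If $d\geq0$, then by Proposition~\ref{prop:wedge} this condition means $a\in q\Omega$. Every integer point of $q\Delta$ with $d<0$ lies in $q\Omega$.

Suppose that $d<0$ and $f^a\in J^{[q]}$. Then $A\geq1$, and $f^{a'}\in J^{[q]}$ for $a'=(a_1,a_2,A)$. The proposition applies to $a'$ and gives $a'\geq qc(e)/p^e$ for some $p^e\leq q$. Both vectors have coordinate sum $q$, so they are equal. Thus there are only $O(q\log q)$ such points $a$. The count is therefore $\#(\N^3\cap q\Omega)+O(q\log q)$, which proves (1).

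For (2), we have $\fa^a\not\subseteq\fm^{[pq]}$ if and only if
\[
5p(a_1+a_2)+(5p-1)a_3\leq5(pq-1)\qquad\text{and}\qquad g^{|a|}f^a\notin\fn^{[pq]}.
\]
The first condition differs from $a\in q\Delta$ at $O(q^2)$ points. If $d\geq0$, then by~\eqref{eq:link} the second condition says that $g^df^a\notin J^{[q]}$. For $a\in q\Delta$ this again means $a\in q\Omega$.

If $d<0$ and the second condition fails, then $g^qf^{a'}\in\fn^{[pq]}$ for $a'=(a_1,a_2,A)$, and so $f^{a'}\in J^{[q]}$. As before, there are $O(q\log q)$ such points. The count is $\#(\N^3\cap q\Omega)+O(q^2)$, and dividing by $(pq)^3$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $\#k=p^l$. Once $w_{lj}$ has been chosen, we may take $w_{l(j+1)}=w_{lj}+p^{lj}u$ for any $0\leq u<p^l$. This realizes every residue modulo $p^l-1$. So we can decide freely which positive multiples of $l$ belong to $E_w$.

Distinct sets $E_w$ give distinct numbers $v(w)$, since the digits $0$ and $1$ in base $p^3$ determine a number uniquely. Theorem~\ref{thm:volumes}(2) therefore yields uncountably many $F$-volumes. If $k=\F_p$, then $l=1$ and every set of positive integers occurs as $E_w$. In that case $v(w)/p^3$ is the number stated in Theorem C.
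\end{proof}

\noindent When $v(w)$ is irrational, Lemma~\ref{lem:measure} shows that the region $\Omega$ is not recognizable. Its boundary is nevertheless flat almost everywhere. We do not know whether this is always so, nor whether three ideals are needed.

\begin{qu}
Does Theorem A(2) hold in every $F$-finite regular domain? Is the $F$-volume of two ideals in such a ring always rational?
\end{qu}

\end{document}
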